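\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\title{Minimal or tight: a short proof of the third dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\St}{\mathbb S}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ferenczi and Rosendal that a Banach
space with a basis has a minimal block subspace or a continuously tight block
subspace. Finite partial embeddings are discarded one at a time. If all are
discarded, the order of their removal determines the intervals required for
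tightness. If some remain, they assemble into embeddings of one fixed space
into every subspace. No games, Ramsey theorems or descriptive set theory are
used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classification programme of W.T. Gowers \cite{gowers} asks for a list of
hereditary classes of Banach spaces, each with a recognisable structure, such
that every space has a subspace in one of them. One natural class consists of
the {\em minimal} spaces, those that embed into each of their
infinite-dimensional subspaces. Its counterpart was identified by V. Ferenczi
and C. Rosendal \cite{FR}. They call a basis {\em tight} if to each
infinite-dimensional space one can attach a sequence of successive intervals
such that deleting the basis vectors in infinitely many of these intervals
leaves no copy of that space. Building on work of A.M. Pe\l czar \cite{pelczar}
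and of Ferenczi \cite{ferenczi}, they proved the following.

\begin{thm}[3rd dichotomy, Ferenczi--Rosendal]\label{main}
Every infinite-dimensional Banach space contains a minimal subspace or a
subspace with a tight basis.
\end{thm}

Their full result \cite[Theorem 3.13]{FR} says more: the intervals attached to
a block sequence can be made to depend continuously on it. This is the form
needed for their applications to chains and antichains of subspaces, and it is
the form we prove, as Theorem \ref{dichotomy}.

The proof in \cite{FR} is organised around two infinite games. It uses open
determinacy, a Borel choice of winning strategies, finite nets of vectors,
diagonalisations over the embedding constant, and a double stabilisation of
winning positions. Continuity is obtained afterwards, from Gowers' Ramsey
theorem and the solution of the distortion problem by E. Odell and
T. Schlumprecht \cite{OS}.

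The later treatments known to us also rest on games. Rosendal \cite{alpha}
proved an ordinal variant through adversarial games, quoting \cite{FR} for
continuous tightness. W. Cuellar Carrera, N. de Rancourt and Ferenczi
\cite{CRF} developed his method, in the formalism of Gowers spaces, into a local
dichotomy that contains Theorem \ref{main}. A.C. C\'aceres-Rigo and Ferenczi
\cite{CF} carried the original argument over to other notions of embedding.

\medskip

The proof below needs from Banach space theory only the existence of basic
sequences and the principle of small perturbations. We consider a countable set
of {\em states}, which are finite partial embeddings, and remove them one by one
while passing to smaller block subspaces. If every state is removed, the time of
removal is an ordinal rank, and an embedding that avoids infinitely many suitable
intervals would make this rank decrease forever (Lemma \ref{tight}). If some
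states are never removed, they can be extended indefinitely, and a suitably
lacunary subsequence spans a minimal space (Lemma \ref{minimal}).

Several ingredients are borrowed. Our states are a pared-down version of the
states of \cite{FR} and the positions of \cite{alpha}, and the idea of obtaining
minimality by composing two embeddings comes from the end of the proof in
\cite{FR}. Stabilising countably many finite objects by diagonalisation is the
method of \cite{maurey,pelczar,ferenczi}. The use of a vector space over a
countable field follows \cite{FR,exact}. Ordinal ranks are the classical way to
analyse open games, and they were brought to bear on tightness in \cite{alpha}.
The intervals are built as in the familiar description of meagre subsets of
$2^\N$ \cite{talagrand}, whose connection with tightness was pointed out by
Ferenczi and G. Godefroy \cite{FG}.

The savings come from three changes. First, a single recursion both stabilises
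the states and ranks them, for all embedding constants at once. Second, the
intervals are computed from the rank, so that continuity comes for free. Third,
the minimal space is built from the surviving states alone, so no second game is
needed to supply a candidate.

\section{Preliminaries}

\subsection{Notation and conventions}
Scalars are real; in the complex case one replaces $\R$ by $\mathbb C$ and puts
$i$ in the field ${\bf F}$ below. We write $B\sqsubseteq B'$ if the Banach space
$B$ is isomorphic to a closed subspace of $B'$. Intervals are intervals of
$\N=\{0,1,\ldots\}$, and $[m,n)$ is empty when $n\leq m$.

Fix a Banach space $E$ with a normalised basis $(e_n)$. Fix also a countable
subfield ${\bf F}$ of $\R$ that contains the norm of every finite
${\bf F}$-linear combination of the $e_n$. Such a field is obtained from
$\mathbb Q$ by adjoining norms countably many times. Let $W$ be the
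${\bf F}$-linear span of $(e_n)$. This is a countable set. Inside $W$, the words
{\em linear}, {\em span} and {\em subspace} refer to ${\bf F}$, and $[H]$ denotes
the closure in $E$ of a subspace $H\subseteq W$. The letters $F,U,V$ always stand
for {\em finite-dimensional} subspaces of $W$, possibly zero.

A {\em block sequence} is an infinite sequence of norm one vectors of $W$ with
successive supports. We use the same letter for a block sequence $X=(x_n)$ and
for its span, and call either a {\em block subspace}. The letters $L,X,Y,Z$ are
reserved for these. For $A\subseteq\N$ and $n\in\N$, put
$$
X_A={\rm span}\{x_i : i\in A\},\qquad X/n=X_{[n,\infty)}.
$$
Write $Y\leq X$ if $Y\subseteq X$, and $Y\leq^*X$ if $Y/n\subseteq X$ for some
$n$. If $Y\leq X$, then $Y$ is a block sequence of $(x_n)$, so $Y/n\subseteq X/n$
for all $n$. In particular, $\leq^*$ is transitive.

The set $bb(X)$ of block sequences $Y\leq X$ has the topology induced by
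$W^\N$, with $W$ discrete. The set $[\N]$ of infinite subsets of $\N$ has the
topology induced by $2^\N$.

A {\em $K$-map}, for an integer $K\geq1$, is a linear map $f$ between subspaces
of $W$ such that $K^{-1}\norm x\leq\norm{fx}\leq K\norm x$ for all $x$ in its
domain. A $K$-map from $H$ into $H'$ extends by continuity to an isomorphic
embedding of $[H]$ into $[H']$.

\subsection{Perturbation and diagonalisation}\label{facts}
We use three standard facts. The first two follow from the density of ${\bf F}$
and \cite[Propositions 1.a.9 and 1.a.11]{LT}.
\begin{itemize}
\item[(P1)] Every infinite-dimensional closed subspace of $[X]$ contains an
isomorphic copy of $[Y]$ for some $Y\leq X$.
\item[(P2)] If $[Y]\sqsubseteq[X_A]$, then there is a $K$-map from $Y$ into $X_A$
for some $K$.
\item[(P3)] For any subspace $H\subseteq W$ and any $V$, the space $[V+H]$ is
isomorphic to $[H]\oplus\R^d$ for some $d\geq0$.
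\end{itemize}

\begin{lemme}\label{diagonal}
Let $Y_0,Y_1,\ldots$ be block subspaces, any two of which are comparable under
$\leq^*$. Then there is $X\leq Y_0$ with $X/k\subseteq Y_k$ for all $k$.
\end{lemme}

\begin{proof}
The intersection $Y_0\cap\ldots\cap Y_k$ contains a tail of a $\leq^*$-least one
among $Y_0,\ldots,Y_k$. So we can pick normalised vectors
$x_k\in Y_0\cap\ldots\cap Y_k$ with successive supports.
\end{proof}

\section{Tightness and minimality}

\subsection{Tight bases}
The following notions are those of \cite{FR}.

\begin{defi}
A Banach space $B$ is {\em tight in} $X=(x_n)$ if there are non-empty intervals
$I_0<I_1<\ldots$ such that, for every infinite $C\subseteq\N$,
$$
B\not\sqsubseteq[X_A],\qquad\text{where } A=\N\setminus\bigcup_{k\in C}I_k.
$$
We call $X$ {\em tight} if all infinite-dimensional Banach spaces are tight in
it. We call $X$ {\em continuously tight} if there is a continuous
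$\varphi\colon bb(X)\to[\N]$ such that, for each $Y\leq X$, the intervals
$I_k=[\varphi(Y)_{2k},\varphi(Y)_{2k+1}]$ witness that $[Y]$ is tight in $X$.
Here $\varphi(Y)_0<\varphi(Y)_1<\ldots$ enumerates $\varphi(Y)$.
\end{defi}

A continuously tight $X$ is tight. Indeed, if an infinite-dimensional $B$ embeds
into $[X]$, then by (P1) it contains a copy of some $[Y]$ with $Y\leq X$, and the
intervals for $[Y]$ serve for $B$. If $B$ does not embed into $[X]$, any
intervals will do.

\subsection{States}
A {\em state} is a quadruple $s=(K,f,U,V)$ in which $f$ is a $K$-map from a
subspace of $U$ into $V$. We think of the {\em source} $U$ as the vectors that we
have undertaken to embed, of the {\em target} $V$ as the room acquired for their
images, and of $f$ as the work done so far. Since $U$ and $V$ are
finite-dimensional and $W$ is countable, the set $\St$ of states is countable.

A state $s=(K,f,U,V)$ can grow in two ways.
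\begin{itemize}
\item[-] Its {\em enlargement} by $F$ is the state $s+F=(K,f,U+F,V)$.
\item[-] A {\em completion of $s$ in $Z$} is a state $(K,g,U,V+F)$ such that
$F\subseteq Z$ and $g$ is an extension of $f$ defined on all of $U$.
\end{itemize}

\subsection{A criterion for tightness}

\begin{defi}
A {\em rank on $X$} is a function $\rho$ from $\St$ to the ordinals such that
each state $s$ satisfies at least one of the following.
\begin{itemize}
\item[(R1)] Every $Y\leq X$ contains some $F$ with $\rho(s+F)<\rho(s)$.
\item[(R2)] There is $n$ such that $\rho(t)<\rho(s)$ for all completions $t$ of
$s$ in $X/n$.
\end{itemize}
\end{defi}

\begin{lemme}\label{tight}
If there is a rank on $X$, then $X$ is continuously tight.
\end{lemme}

\begin{proof}
Let $\rho$ be a rank on $X$. Given a state $s$ and $Y\leq X$, there is
$F\subseteq Y$ such that
\begin{equation}\label{suitable}
\rho(s+F)\leq\rho(s)\quad\text{and}\quad s+F\text{ satisfies (R2)}.
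\end{equation}
Indeed, if $F\subseteq Y$ minimises $\rho(s+F)$, then $\rho(s+F)\leq\rho(s+0)$
and (R1) fails for $s+F$. Let $F(s,Y)$ be the first $F\subseteq Y$ satisfying
\eqref{suitable}, in a fixed enumeration of the finite-dimensional subspaces of
$W$. Let $n(s,Y)$ be the least $n$ as in (R2) for the state $s+F(s,Y)$.
Condition \eqref{suitable} does not involve $Y$, and for fixed $F$ the inclusion
$F\subseteq Y$ is decided by finitely many terms of $Y$. Hence $n(s,Y)$ is a
locally constant function of $Y$.

List as $(K_j,f_j)$, $j\in\N$, all pairs consisting of an integer $K\geq1$ and a
$K$-map with finite-dimensional domain. For $Y\leq X$, define integers
$0=m_0<m_1<\ldots$ as follows. Given $m_k$, let $\St_k$ be the finite set of all
states of the form
$$
(K_j,\,f_j,\,{\rm dom}\,f_j,\,X_a),\qquad j\leq k,\quad a\subseteq[0,m_k).
$$
Let $m_{k+1}$ be the largest of $m_k+2$ and the numbers $n(s,Y)$, $s\in\St_k$,
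and put $I_k=[m_k,m_{k+1})$. By induction, each $m_k$ is a locally constant
function of $Y$. So the map $\varphi$ sending $Y$ to the set of endpoints of the
$I_k$ is continuous.

Suppose that $[Y]\sqsubseteq[X_A]$, where $A$ is disjoint from $I_k$ for all $k$
in an infinite set $C$. By (P2), there is a $K$-map $T\colon Y\to X_A$. For
$U\subseteq Y$ and $k\in\N$, put
$$
s(U,k)=\big(K,\,T|_U,\,U,\,X_{A\cap[0,m_k)}\big).
$$
For each fixed $U$, this is a state belonging to $\St_k$ as soon as $k$ is large
enough. Among all $U\subseteq Y$ and $k\in C$ with $s(U,k)\in\St_k$, choose a
pair for which $s=s(U,k)$ has the least rank. Let $F=F(s,Y)$, and take $l\in C$
with $l>k$ so large that $t=s(U+F,l)$ belongs to $\St_l$. As $A$ misses $I_k$,
$$
X_{A\cap[0,m_l)}=X_{A\cap[0,m_k)}+X_{A\cap[m_{k+1},m_l)},
$$
and $m_{k+1}\geq n(s,Y)$ because $s\in\St_k$. Thus $t$ is a completion of $s+F$
in $X/n(s,Y)$. It follows that $\rho(t)<\rho(s+F)\leq\rho(s)$, contrary to the
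choice of $s$.
\end{proof}

\subsection{A criterion for minimality}

\begin{defi}
A set $\G$ of states is {\em stable on $L$} if each $s\in\G$ satisfies both of
the following.
\begin{itemize}
\item[(S1)] There is $n(s)$ such that $s+F\in\G$ for all $F\subseteq L/n(s)$.
\item[(S2)] For every $Z\leq L$, some completion of $s$ in $Z$ belongs to $\G$.
\end{itemize}
\end{defi}

\begin{lemme}\label{minimal}
If some non-empty set of states is stable on $L$, then $[L_A]$ is minimal for
some infinite $A\subseteq\N$.
\end{lemme}

\begin{proof}
Let $\G\neq\emptyset$ be stable on $L$, and fix the integers $n(s)$. For
$s\in\G$, $F\subseteq L/n(s)$ and $Z\leq L$, conditions (S1) and (S2) allow us to
fix a completion $s[F,Z]\in\G$ of $s+F$ in $Z$. Given $A\subseteq\N$, we
abbreviate
$$
s^{j,m}=s\big[L_{A\cap[n(s),m)},\,L/j\big].
$$
This state depends on $A$ only through $A\cap[0,m)$. We choose an infinite $A$
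such that, for all $s\in\G$ and $j\in\N$,
\begin{equation}\label{gaps}
A\cap\big[m,n(s^{j,m})\big)=\emptyset\quad\text{for infinitely many }m.
\end{equation}
To do so, run through the countably many pairs $(s,j)$, visiting each infinitely
often and starting with $m=0$. If $A\cap[0,m)$ has been decided and $(s,j)$ is the
next pair, let $p=\max\{m,n(s^{j,m})\}$, declare that $A\cap[m,p]=\{p\}$, and
continue with $p+1$ in place of $m$.

We claim that for each $Z\leq L$ there is $d$ with
$[L_A]\sqsubseteq[Z]\oplus\R^d$. We build two sequences of states in $\G$. The
first, $(s_i)$, embeds a tail of $L_A$ using pieces $F_i$ of $L$. The second,
$(t_i)$, embeds these pieces using $Z$.

Start from any $s_0=t_0=(K,f,U,V)\in\G$. Given $s_i$ and $t_i$, apply
\eqref{gaps} with $s=s_i$ and $j=n(t_i)$ to find $m_i\geq i$ such that
$$
s_{i+1}=s_i^{\,n(t_i),\,m_i}\quad\text{satisfies}\quad
A\cap[m_i,n(s_{i+1}))=\emptyset.
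$$
The target of $s_{i+1}$ is the sum of the target of $s_i$ and some
$F_i\subseteq L/n(t_i)$. We may therefore put
$$
t_{i+1}=t_i[F_i,Z].
$$

Let $H=\sum_iF_i$. The maps of the states $t_i$ extend one another, and their
union restricts to a $K$-map from $H$ into $V+Z$. Likewise, the union of the maps
of the states $s_i$ is a $K$-map into $V+H$, whose domain contains
$L_{A\cap[n(s_i),m_i)}$ for every $i$. The intervals $[n(s_i),m_i)$ cover
$A'=A\cap[n(s_0),\infty)$: if $p\in A'$ and $i$ is least with $p<m_i$, then
$p\geq n(s_i)$, either because $i=0$ or because $A$ misses $[m_{i-1},n(s_i))$.
Hence
$$
[L_{A'}]\sqsubseteq[V+H]\qquad\text{and}\qquad[H]\sqsubseteq[V+Z].
$$
Since $A\setminus A'$ is finite, the claim follows from (P3).

Finally, let $Y=(y_n)\leq L$ be arbitrary and apply the claim to $Z=(y_{2n})$.
Adding $d$ of the vectors $y_{2n+1}$ to $[Z]$ gives a copy of $[Z]\oplus\R^d$
inside $[Y]$. So $[L_A]\sqsubseteq[Y]$ for all $Y\leq L$, and by (P1) the space
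$[L_A]$ is minimal.
\end{proof}

\subsection{The dichotomy}
It remains to show that one of the two criteria applies.

\begin{thm}[3rd dichotomy, continuous form]\label{dichotomy}
A Banach space $E$ with a basis has a block sequence that spans a minimal space
or is continuously tight.
\end{thm}

\begin{proof}
For $\G\subseteq\St$ and $s\in\G$, say that $Z$ {\em rejects $s$ from $\G$} if at
least one of the following holds.
\begin{itemize}
\item[(a)] Every $Y\leq Z$ contains some $F$ with $s+F\notin\G$.
\item[(b)] No completion of $s$ in $Z$ belongs to $\G$.
\end{itemize}
We choose, by transfinite recursion, distinct states $s_\beta$ and a
$\leq^*$-decreasing sequence of block subspaces $Z_\beta$. Suppose this has been
done for all $\beta$ below a countable ordinal $\alpha$, and let
$$
\G_\alpha=\St\setminus\{s_\beta:\beta<\alpha\}.
$$
By Lemma \ref{diagonal}, there is $X$ with $X\leq^*Z_\beta$ for all
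$\beta<\alpha$ (for $\alpha=0$, take $X=W$). If some $Z\leq X$ rejects some
$s\in\G_\alpha$ from $\G_\alpha$, put $Z_\alpha=Z$ and $s_\alpha=s$. Otherwise
stop. As $\St$ is countable, we stop at a countable ordinal $\alpha$. Keep the
block subspace $X$ of this last stage, and let $\G=\G_\alpha$.

Suppose first that $\G=\emptyset$. Then $\rho(s_\beta)=\beta$ defines a function
on all of $\St$, and $t\notin\G_\beta$ means exactly that $\rho(t)<\beta$. Given
$\beta<\alpha$, choose $n$ with $X/n\subseteq Z_\beta$. If $Z_\beta$ rejected
$s_\beta$ through (a), then $s_\beta$ satisfies (R1), since $Y/n\leq Z_\beta$ for
all $Y\leq X$. If it did so through (b), then $s_\beta$ satisfies (R2) with this
$n$. So $\rho$ is a rank on $X$, and $X$ is continuously tight by Lemma
\ref{tight}.

Suppose now that $\G=\{r_0,r_1,\ldots\}$ is non-empty, repetitions being allowed.
No $Z\leq X$ rejects any state from $\G$. Since (a) always fails, we can choose
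successively $X\geq Y_0\geq Y_1\geq\ldots$ such that $r_k+F\in\G$ for all
$F\subseteq Y_k$. Lemma \ref{diagonal} gives $L\leq X$ with $L/k\subseteq Y_k$
for all $k$, so (S1) holds. Since (b) always fails, (S2) holds too. Thus $\G$ is
stable on $L$, and by Lemma \ref{minimal} a subsequence of $L$ spans a minimal
space.
\end{proof}

Theorem \ref{main} follows, because every infinite-dimensional Banach space
contains a basic sequence \cite[Theorem 1.a.5]{LT} and continuous tightness
implies tightness.

We recall from \cite{FR} why a tight $X$ spans a space without minimal
subspaces. Let $B\subseteq[X]$ be an infinite-dimensional closed subspace, with
associated intervals $(I_k)$. By (P1), $B$ contains a copy of $[Y]$ for some
$Y\leq X$. Some subsequence $Z$ of $Y$ has supports, relative to $(x_n)$, that
miss infinitely many $I_k$. Then $[Z]\sqsubseteq B$ but $B\not\sqsubseteq[Z]$, so
$B$ is not minimal.

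\section{Open problems}

The rank in the proof of Theorem \ref{dichotomy} is found only after passing to a
block subspace, so the argument does not decide the first question below, which
was asked in \cite{FR}. The second concerns extensions of the dichotomy that we
have not treated.

\begin{prob}
\begin{enumerate}
\item Can a basis be tight without being continuously tight?
\item Does the removal of states also give short proofs, with continuously chosen
intervals, of the dichotomies of \cite{CRF} and \cite{CF}?
\end{enumerate}
\end{prob}

\end{document}
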